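\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\newcommand{\qed}{\hspace*{\fill} $\Box$}
\newcommand{\norm}[1]{\| {#1}\| }
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Estimates of discrete harmonic measures\\ from gaps between visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolthausen and M\"unch-Berndl proved that, for every $\beta>0$ and all
large $n$, at most $n^\rho$ points of a subset of $\{1,\dots,n\}^d$ have
harmonic measure $n^{-\beta}$ or more, where $\rho=\rho(d,\beta)<d$.
They also showed that $\rho$ cannot stay away from $d$ as $\beta$ grows.
We give a short proof of both statements. For the upper bound, Bourgain's
method is replaced by Kraft's inequality, applied to the set of times at
which the random walk visits the given set. The only estimates on the
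walk that this requires are Doob's inequality and the local central limit
theorem.
\end{abstract}

\section{Introduction}

Let $d\geq 2$, and let $(S_t)_{t\geq 0}$ be the simple random walk on
$\Z^d$, with law $\P^x$ when $S_0=x$. Put $p_t(z)=\P^0(S_t=z)$. We write
$\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_\infty$ for the
maximum norm, $|A|$ for the cardinality of $A\subset\Z^d$, and
$Q^d(n)=\{1,\dots,n\}^d$. The entrance time of $A$ and the harmonic
measure of a point $y$, seen from $x$, are
$$
\tau_A=\inf\{t\geq 0: S_t\in A\},\qquad
\nu_{A,x}(y)=\P^x(\tau_A<\infty,\ S_{\tau_A}=y).
$$
The function $x\mapsto\nu_{A,x}(y)$ is harmonic off $A$, i.e., its value
at any $x\notin A$ is the mean of its values at the $2d$ neighbors of $x$.

We give a new proof of the following result of Bolthausen and
M\"unch-Berndl \cite{BM}:

\medskip
\noindent
{\bf Theorem.}
{\it (A) Given $\beta>0$, one can find $\rho=\rho(d,\beta)<d$ and
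$N=N(d,\beta)$ such that
$$
|\{y\in\Z^d: \nu_{A,x}(y)\geq n^{-\beta}\}|\ \leq\ n^{\rho}
$$
whenever $n>N$, $A\subset Q^d(n)$ and $x\in\Z^d$.

\noindent
(B) Given $\rho<d$, one can find $\beta<\infty$, integers $n_K\to\infty$,
sets $A_K\subset Q^d(n_K)$ and points $x_K\in\Z^d$ with
$$
|\{y\in\Z^d: \nu_{A_K,x_K}(y)\geq n_K^{-\beta}\}|\ >\ n_K^{\rho}
\quad\text{for every }K.
$$
}

\noindent
{\bf Remarks.} (1) Theorem (A) strengthens an estimate of Benjamini
\cite{Benjamini}. Its proof in \cite{BM} follows Bourgain's proof
\cite{Bourgain} that harmonic measure in $\R^d$ has dimension less than
$d$. It uses discrete Hausdorff contents, a Frostman lemma, a hitting
estimate from potential theory, convergence to a continuous Dirichlet
problem, and a tree of cubes of two types. None of these is needed here.

Instead, we let the walk continue after it has entered $A$, and look at
the gaps between its visits. If $y$ is far from $x$ and has harmonic
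measure at least $n^{-\beta}$, then the walk from $y$ has, on average, a
gap at a fixed fraction of all time scales (Section \ref{S:gap}). By a
count of digits, few visits of any one path can be followed by so many
gaps, and so there are few such $y$ (Section \ref{S:count}).

(2) The principle that holes at a fixed fraction of the scales make a set
small is that of mean porosity, see Koskela and Rohde \cite{KR}, and Jones
and Makarov \cite{JM} for related estimates of planar harmonic measure. We
apply it in time rather than in space, where it reduces to a form of
Kraft's inequality \cite{Kraft}. Comparing the size of a set with its
return times by stationarity goes back to Kac \cite{Kac}. For Theorem (B)
we keep the idea of \cite{BM}, credited there to \cite{JM}: Harnack chains
in the complement of a product of Cantor sets. Describing the sets by
digits only shortens the bookkeeping.

(3) In $\R^d$, Bourgain's method has been refined by Albert, Badger and
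Genschaw \cite{ABG}. Different proofs of his theorem, with much better
bounds, are due to Colbrook and Sadeghi \cite{CS} and to Badger and Jain
\cite{BJ}. These dimension bounds concern points that are typical for the
harmonic measure, whereas Theorem (A), for large $\beta$, also counts very
atypical ones.

(4) The versions of (A) for the conditioned harmonic measure and for the
harmonic measure from infinity are deduced in \cite{BM}, Remark (2), from
the statement of (A), so that deduction applies unchanged. The theorem
specifies no rate for $d-\rho$ as $\beta\to\infty$. We have not optimized
it, and the rate implicit in our proof is poorer than the one implicit in
\cite{BM}.

\section{Proof}

\subsection{Proof of Theorem (B)}

We use Harnack's inequality in the following form. There is
$c=c(d)\in(0,1)$ such that, if $R\geq1$ is an integer and
$h:\Z^d\to[0,\infty)$ is harmonic on $\{z:\norm{z-u}<R\}$, then
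\begin{equation}\label{Harnack}
h(u)\geq c\,h(v)\quad\text{for }\norm{v-u}\leq\max(1,R/2).
\end{equation}
For $R\geq2$ see \cite{Lawler}, Theorem 1.7.2; for $R=1$ this follows from
the mean value property.

Choose an even $b\geq4$ with $(b-2)^d>b^\rho$. Let $D_K$ be the set of
$K$-digit numbers in base $b$ with all digits in $\{1,\dots,b-2\}$, and put
$$
n_K=b^K,\qquad A_K=(D_K)^d,\qquad x_K=0 .
$$
For $1\leq j\leq K$, the distance from $D_K$ to $b^j\Z$ is at least
$b^{j-1}$. So for functions harmonic off $A_K$ we may use (\ref{Harnack})
with $R=b^{j-1}$ at every $u$ that has a coordinate divisible by $b^j$.

Let $y\in A_K$ have last digit $1$ in each coordinate, and put
$h(z)=\nu_{A_K,z}(y)$. Let $y^{(j)}$ arise from $y$ by setting the last
$j$ digits of each coordinate to $0$. For $1\leq j<K$, go from $y^{(j+1)}$
to $y^{(j)}$, one coordinate after the other, in jumps of length
$\max(1,b^{j-1}/2)$. This length divides $b^j$, and at most $2db^2$ jumps
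are needed. While one coordinate moves, the other $d-1\geq1$ are divisible
by $b^j$. Hence
$$
h(y^{(j+1)})\geq c^{2db^2}h(y^{(j)}).
$$
Likewise $d$ unit steps lead from $y^{(1)}$ to $y$, each starting at a
point with a coordinate divisible by $b$, so that
$h(y^{(1)})\geq c^dh(y)=c^d$. As $y^{(K)}=0$, we get
$$
\nu_{A_K,0}(y)\geq c^{2db^2K}=n_K^{-\beta},\qquad
\beta=\frac{2db^2\log(1/c)}{\log b}.
$$
There are $(b-2)^{d(K-1)}$ such points $y$, which is more than $n_K^\rho$
for large $K$. Dropping the first few terms of the sequence gives (B).
\qed

\subsection{Counting the gaps}\label{S:count}

For $y\in A$ and $j\geq0$, define the gap probability
$$
q_j(y)=\P^y\left(S_t\notin A\text{ for all }t\in[4^j,4^{j+1})\right).
$$
Only a small part of the box can consist of points for which many of
these probabilities are large:

\begin{Lemma}\label{L:count}
If $A\subset Q^d(n)$, $k\geq1$ and $4^k\leq n$, then
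$$
\sum_{y\in A}2^{(q_0(y)+\dots+q_{k-1}(y))/4}\ \leq\ (3n)^d .
$$
\end{Lemma}

\noindent
{\bf Proof.} Write the times $0\leq s<4^k$ in base $4$, as
$s=\sum_{j<k}s_j4^j$. For a fixed path of the walk, put
\begin{align*}
V&=\{0\leq s<4^k: S_s\in A\},\\
g(s)&=|\{0\leq j<k: s_j=0,\text{ and }S_{s+t}\notin A
\text{ for all }t\in[4^j,4^{j+1})\}| .
\end{align*}
We claim that
\begin{equation}\label{Kraft}
4^{-k}\sum_{s\in V}2^{g(s)}\leq1 .
\end{equation}
If $V\neq\emptyset$, draw an element of $V$ digit by digit, starting with
the leading one: each digit is chosen uniformly among those values which
can still be completed to an element of $V$. Let $s\in V$, and let $j$ be
counted in $g(s)$. If $s'$ has the same digits as $s$ above position $j$
and $s'_j\in\{2,3\}$, then $4^j<s'-s<4^{j+1}$, and so $s'\notin V$. On the
way to $s$ there are thus at most two choices at $g(s)$ of the positions,
and at most four at the others. Hence $s$ is drawn with probability at
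least $4^{-k}2^{g(s)}$, which proves (\ref{Kraft}).

Now take the expectation of (\ref{Kraft}) under $\P^z$. By the Markov
property, the conditional mean of $g(s)$ given $S_s=y$ is
$\sum_{j<k:\,s_j=0}q_j(y)$. Jensen's inequality therefore gives
$$
\sum_{y\in A}4^{-k}\sum_{s<4^k}p_s(y-z)\,
2^{\sum_{j<k:\,s_j=0}q_j(y)}\leq1 .
$$
Sum this over the $(3n)^d$ points $z\in\{1-n,\dots,2n\}^d$. Since $s<n$
and $y\in Q^d(n)$, the factors $p_s(y-z)$ add up to $1$, and we obtain
$$
\sum_{y\in A}4^{-k}\sum_{s<4^k}2^{\sum_{j<k:\,s_j=0}q_j(y)}\leq(3n)^d .
$$
Each digit $s_j$ is $0$ for a quarter of all $s$. So the lemma follows
from Jensen's inequality for the average over $s$.
\qed

\subsection{Estimate of the gap probability}\label{S:gap}

Recall the local central limit theorem (\cite{Lawler}, Theorem 1.2.1):
uniformly over all $z$ whose coordinate sum has the parity of $t$,
\begin{equation}\label{LCLT}
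p_t(z)=2\left(\frac d{2\pi t}\right)^{d/2}e^{-d\norm{z}^2/(2t)}
+o(t^{-d/2})\quad\text{as }t\to\infty .
\end{equation}
For all other $z$, $p_t(z)=0$.

For $y\in A$ and $r\geq1$, let
$$
M_y(r)=\sup\{\nu_{A,w}(y):\norm{w-y}_\infty\geq r\}\leq 1 .
$$
If a gap is unlikely at some time scale, then $M_y$ drops sharply at the
corresponding distance:

\begin{Lemma}\label{L:gap}
For every integer $L\geq1$ there are positive integers $C$ and $J$,
depending only on $d$ and $L$, such that for all $A\subset\Z^d$, $y\in A$
and $j\geq J$
$$
M_y(2^{j+1}L)\ \leq\ \left(4L^{-2}+Cq_j(y)\right)M_y(2^jL).
$$
\end{Lemma}

\noindent
{\bf Proof.} Put $t=4^j$, $r=2^jL=L\sqrt t$ and $h(w)=\nu_{A,w}(y)$. For
a stopping time $\sigma\leq\tau_{\{y\}}$, the strong Markov property gives
\begin{equation}\label{Markov}
h(w)=\E^w\left(h(S_\sigma);\ \sigma<\infty,\ \sigma\leq\tau_A\right).
\end{equation}
Applied to the entrance time of $\{z:\norm{z-y}_\infty=2r\}$, this shows
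that $M_y(2r)=h(w)$ for some $w$ with $\norm{w-y}_\infty=2r$. Fix this
$w$, and from now on let $\sigma=\inf\{s:\norm{S_s-w}_\infty=r\}$. Up to
time $\sigma$, the walk from $w$ satisfies $\norm{S_s-y}_\infty\geq r$. So
by (\ref{Markov}),
$$
M_y(2r)\leq\left[\P^w(\sigma\leq4t)+\P^w(4t<\sigma\leq\tau_A)\right]M_y(r).
$$
The process $\norm{S_s-w}^2$ is a submartingale with mean $s$. By Doob's
maximal inequality, the first probability is at most $4t/r^2=4L^{-2}$.

For the second probability we move the starting point from $w$ to $y$.
Choose $t'\in\{t,t+1\}$ such that $t'-t$ has the parity of the coordinate
sum of $w-y$. If $\norm{z-w}_\infty<r$ and $p_{t'}(z-w)>0$, then
$\norm{z-y}_\infty<3L\sqrt t$, and the coordinate sum of $z-y$ has the
parity of $t$. By (\ref{LCLT}), for $j\geq J(d,L)$ both $p_{t'}(z-w)$ and
$p_t(z-y)$ are then comparable to $t^{-d/2}$, with constants depending
only on $d$ and $L$. Thus
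$$
p_{t'}(z-w)\leq C\,p_t(z-y)\quad\text{whenever }\norm{z-w}_\infty<r .
$$
On the event $\{4t<\sigma\leq\tau_A\}$ we have $\norm{S_{t'}-w}_\infty<r$
and $\tau_A\geq t'+3t$. The Markov property at the times $t'$ and $t$ now
yields
\begin{align*}
\P^w(4t<\sigma\leq\tau_A)
&\leq\sum_{z:\,\norm{z-w}_\infty<r}p_{t'}(z-w)\,\P^z(\tau_A\geq3t)\\
&\leq C\sum_{z\in\Z^d}p_t(z-y)\,\P^z(\tau_A\geq3t)\ =\ Cq_j(y),
\end{align*}
as required.
\qed

\subsection{Proof of Theorem (A)}

Put $\delta=16^{-\beta}/2$, choose an integer $L\geq1$ with
$4L^{-2}\leq\delta$, and take $C$ and $J$ from Lemma \ref{L:gap}. Let
$n\geq4^{2J+1}$, define $k$ by $4^k\leq n<4^{k+1}$, and put $m=k-J$. Then
$2m\geq k+1$, and so $n\leq16^m$.

Consider a point $y$ with $\nu_{A,x}(y)\geq n^{-\beta}$ and
$\norm{x-y}_\infty\geq2^kL$. It lies in $A$. By Lemma \ref{L:gap} and the
inequality between the geometric and the arithmetic mean,
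\begin{align*}
(2\delta)^m\leq n^{-\beta}\leq M_y(2^kL)
&\leq\prod_{j=J}^{k-1}\left(\delta+Cq_j(y)\right)\\
&\leq\Bigl(\delta+\frac Cm\sum_{j<k}q_j(y)\Bigr)^m .
\end{align*}
Hence $\sum_{j<k}q_j(y)\geq\delta m/C$, and the term of $y$ in the sum of
Lemma \ref{L:count} is at least
$$
2^{\delta m/(4C)}=(16^m)^{\varepsilon}\geq n^\varepsilon,
\qquad\varepsilon=\frac{\delta}{16C}.
$$
So there are at most $3^dn^{d-\varepsilon}$ such points. At most
$(2L\sqrt n)^d$ points have $\norm{x-y}_\infty<2^kL$. Altogether,
$$
|\{y\in\Z^d:\nu_{A,x}(y)\geq n^{-\beta}\}|
\ \leq\ 3^dn^{d-\varepsilon}+(2L)^dn^{d/2}.
$$
The constants $\varepsilon$, $L$ and $J$ depend only on $d$ and $\beta$.
This proves (A), with any $\rho$ such that
$\max(d-\varepsilon,d/2)<\rho<d$ and with $N(d,\beta)$ large enough.
\qed

\end{document}
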